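\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm,enumerate,parskip}
\usepackage{hyperref}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{dfn*}{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cliq}{$\mathcal{T}_{cliq}$-forcing}
\newcommand{\bip}{$\mathcal{T}_{bip}$-forcing}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{Locally forcing tournaments without the regularity lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A tournament $H$ is locally forcing if every large tournament with the expected number of copies of $H$ inside each vertex subset is quasirandom. Buci\'c, Long, Shapira and Sudakov characterised these tournaments by two polynomial conditions. Their proof combines the directed regularity lemma with the theorems of Ramsey, Tur\'an and K\H{o}v\'ari--S\'os--Tur\'an. We give a short self-contained proof in which all four tools are replaced by one density increment and the pigeonhole principle.

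We also answer a question of theirs by showing that the second condition holds for every tournament on at least three vertices, so that local forcing is decided by a single polynomial. A first moment argument then produces non-transitive locally forcing tournaments of every order $h\ge 8$.
\end{abstract}

\section{Introduction}

The theory of quasirandomness goes back to Thomason \cite{Th} and to Chung, Graham and Wilson \cite{CGW}, who found that many deterministic properties typical of random graphs are equivalent to one another. Chung and Graham \cite{CG} developed the corresponding theory for tournaments. One of their equivalent properties is that about half of the edges point forwards in every vertex ordering. Another is that all small tournaments appear about as often as in a random tournament.

The count of a single tournament is rarely enough to imply these properties. It suffices for transitive tournaments on at least four vertices and for just one other tournament; see \cite{BLSS,HKK}. For graphs, Simonovits and S\'os \cite{SS1,SS2} showed that much more can be deduced if the count is prescribed inside every vertex subset. This paper concerns the tournament version of their problem, introduced by Buci\'c, Long, Shapira and Sudakov \cite{BLSS}.

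We mostly keep the notation of \cite{BLSS}. Throughout, $H$ is a tournament on $h$ vertices and $\rho=2^{-\binom h2}$. An \emph{embedding} of $H$ in a tournament $T$ is a map $V(H)\to V(T)$ taking edges to edges, and $N^*_T(H;U)$ counts the embeddings with image contained in $U$. An \emph{ordering} of an $n$-vertex tournament $T$ is a bijection $\sigma:V(T)\to[n]$. The edges $\overrightarrow{uv}$ with $\sigma(u)<\sigma(v)$ are \emph{forward} and form the set $F_{\sigma,T}$. The others are \emph{backward} and form the set $B_{\sigma,T}$. We write $x=y\pm z$ for $|x-y|\le z$.

\begin{dfn*}
Consider the following properties of an $n$-vertex tournament $T$:
\begin{itemize}
\item $\mathcal P_1(\theta)$: $|F_{\sigma,T}|=\frac12\binom n2\pm\theta n^2$ for every ordering $\sigma$ of $T$.
\item $\mathcal P_2^*(H,\delta)$: $N^*_T(H;U)=\rho|U|^h\pm\delta n^h$ for every $U\subseteq V(T)$.
\end{itemize}
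We call $H$ \emph{locally forcing} if for every $\theta>0$ there are $\delta>0$ and $n_0$ such that $\mathcal P_2^*(H,\delta)$ implies $\mathcal P_1(\theta)$ whenever $n\ge n_0$.
\end{dfn*}

\subsection{The characterisation}

There are two natural ways to bias a random tournament: favour the forward edges of an ordering, or favour one direction across a bipartition. The densities of $H$ in these models are described by the polynomials
\begin{align*}
p_H(x)&=\frac1{h!}\sum_{\sigma}x^{|F_{\sigma,H}|}(1-x)^{|B_{\sigma,H}|},\\
p_{H,a}(x)&=\binom ha^{-1}2^{-\binom a2-\binom{h-a}2}\sum_{A\subseteq V(H),\,|A|=a}x^{e(A,\overline A)}(1-x)^{e(\overline A,A)}\qquad(1\le a\le h-1).
\end{align*}
Here $\sigma$ runs over the orderings of $H$, $\overline A=V(H)\setminus A$, and $e(X,Y)$ is the number of edges directed from $X$ to $Y$. All these polynomials equal $\rho$ at $x=1/2$.

\begin{dfn*}
$H$ is \emph{\cliq} if $p_H(\alpha)\ne\rho$ for all $\alpha\in[0,1]\setminus\{1/2\}$. It is \emph{\bip} if for every $\alpha\in(1/2,1]$ there is some $1\le a\le h-1$ with $p_{H,a}(\alpha)\neq\rho$.
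\end{dfn*}

Our main purpose is to give a simple proof of the following result, which is Theorem 1.6 in the arXiv version of \cite{BLSS}.

\begin{thm}[Buci\'c--Long--Shapira--Sudakov]\label{thm:main}
A tournament is locally forcing if and only if it is both \cliq{} and \bip.
\end{thm}

The difficult direction is `if'. The proof in \cite{BLSS} bounds the number of forward edges of $T$ directly, and so has to account for almost all of them. It takes a regular partition and covers almost all clusters by cliques of nearly constant density, using the theorems of Ramsey and Tur\'an. It then applies the K\H{o}v\'ari--S\'os--Tur\'an theorem between pairs of cliques, once for each range of densities.

We instead suppose that $T$ is not quasirandom and locate one place where the count of $H$ is wrong. The point is to make the choices in the opposite order. We first fix a single biased pair of sets which is extremely uniform, and only afterwards look for structure inside its two sides. Whatever we find there inherits uniformity and one common density across the pair. No partition of $T$ is needed, and there are no exceptional vertices or irregular pairs to deal with.

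Several ideas come from earlier work. Reducing hereditary counting problems to two-type structures goes back to Simonovits and S\'os \cite{SS2}. Janson \cite[Theorem 5.5]{Ja} and Janson and S\'os \cite[Theorem 5.2]{JS} proved general reductions of this kind for graphons. Applying these to finite graphs relies on the compactness theorem for graph limits, which we also avoid. Conlon, Fox and Sudakov \cite{CFS} used a density increment to prove the non-induced Simonovits--S\'os theorem without the regularity lemma, and Yue \cite{Yue} recently obtained linear bounds in that theorem. The lemmas in Subsection \ref{subsec:tools} are versions of standard facts. We indicate their origins and prove them in full.

\subsection{One polynomial is enough}

The concluding section of \cite{BLSS} asks whether the \bip{} condition can be removed from Theorem \ref{thm:main}. We show that it can. To our knowledge the next result is new. It is not used in the proof of Theorem \ref{thm:main}.

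\begin{thm}\label{thm:bip}
Every tournament on at least three vertices is \bip.
\end{thm}

If $h\le2$ then $p_H$ is constant and $H$ is not \cliq. So the two theorems have the following consequence.

\begin{cor}\label{cor:one}
A tournament is locally forcing if and only if it is \cliq.
\end{cor}

The principal application of Theorem \ref{thm:main} in \cite{BLSS} is that non-transitive locally forcing tournaments exist for all sufficiently large $h$. We give a shorter proof of this too, with an explicit threshold.

\begin{thm}\label{thm:exist}
For every $h\ge8$ there is a non-transitive locally forcing tournament on $h$ vertices.
\end{thm}

\noindent\textbf{Organisation of the paper:} Section \ref{sec:weighted} puts the two families of polynomials into a common form and proves the `only if' part of Theorem \ref{thm:main}. The `if' part is proved in Section \ref{sec:proof}. Theorems \ref{thm:bip} and \ref{thm:exist} are proved in Sections \ref{sec:bip} and \ref{sec:exist}.

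\noindent\textbf{Notation:} The density of a pair of disjoint non-empty vertex sets is $d(X,Y)=e(X,Y)/(|X||Y|)$. The out-degree and in-degree of $v$ are $d^+(v)$ and $d^-(v)$. We write $\E_\sigma$ for the average over all orderings $\sigma$ of $H$.

\section{Local forcing and weighted tournaments}\label{sec:weighted}

A \emph{weighted tournament} on $[h]$ is an array $D=(d_{ij})_{i\ne j}$ of numbers in $[0,1]$ with $d_{ij}+d_{ji}=1$. Define
\[
P(D)=\E_\sigma\prod_{\overrightarrow{uv}\in E(H)}d_{\sigma(u)\sigma(v)} .
\]
If each pair $ij$ is independently oriented from $i$ to $j$ with probability $d_{ij}$, then the expected number of embeddings of $H$ in the resulting tournament is $h!\,P(D)$.

For $0\le a\le h$ let $D_a(\alpha,\beta,\gamma)$ be the weighted tournament in which, for $i<j$,
\[
d_{ij}=\beta\ \text{ if } j\le a,\qquad d_{ij}=\alpha\ \text{ if } i\le a<j,\qquad d_{ij}=\gamma\ \text{ if } a<i.
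\]
Write $P_a(\alpha,\beta,\gamma)$ for the value of $P$ on this array. Then
\begin{equation}\label{eq:special}
P_h(\alpha,\beta,\gamma)=p_H(\beta),\qquad P_0(\alpha,\beta,\gamma)=p_H(\gamma),\qquad P_a(\alpha,\tfrac12,\tfrac12)=p_{H,a}(\alpha)\quad(1\le a\le h-1).
\end{equation}
The first two identities are immediate. The third holds because $\sigma^{-1}([a])$ is a uniformly random $a$-subset of $V(H)$.

The easy direction of Theorem \ref{thm:main} follows from the random constructions of \cite{BLSS}, which we treat together.

\begin{lem}\label{lem:necessary}
If $H$ is locally forcing then it is \cliq{} and \bip.
\end{lem}

\begin{proof}
Suppose that one of the two conditions fails at some $\alpha\ne1/2$. For large even $n$, form a tournament $T$ on $[n]$ by orienting each pair $i<j$ forwards with probability $d_{ij}$, independently. If the \cliq{} condition fails, take every $d_{ij}$ to be $\alpha$. Otherwise take $d_{ij}=\alpha$ for $i\le n/2<j$, and $d_{ij}=1/2$ for all other pairs.

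In either case, \eqref{eq:special} and $p_H(1/2)=\rho$ show that each $h$-set is the image of $h!\rho$ embeddings in expectation. Hence $\E N_T^*(H;U)=\rho|U|^h+O(n^{h-1})$ for every $U$. The expected number of forward edges in the natural ordering differs from $\frac12\binom n2$ by at least $|\alpha-\frac12|n^2/4$.

By Azuma's inequality \cite[Chapter 7]{AS}, a function of $M$ independent choices, each affecting its value by at most $b$, differs from its mean by more than $t$ with probability at most $2e^{-t^2/(2Mb^2)}$. Here $M=\binom n2$, and reversing an edge changes $N_T^*(H;U)$ by at most $h^2n^{h-2}$ and the number of forward edges by one. So for fixed $\delta>0$, each $U$ violates $\mathcal P_2^*(H,\delta)$ with probability $e^{-\Omega(n^2)}$. There are only $2^n$ sets $U$, so with probability $1-o(1)$ the tournament $T$ satisfies $\mathcal P_2^*(H,\delta)$ but not $\mathcal P_1(|\alpha-\frac12|/8)$. As $\delta$ was arbitrary, $H$ is not locally forcing.
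\end{proof}

\section{Proving local forcing}\label{sec:proof}

\subsection{Uniform pairs and counting}\label{subsec:tools}

Let $A,B$ be disjoint non-empty sets of vertices in a tournament. We call $(A,B)$ \emph{$(d,\eps)$-uniform} if
\[
e(X,Y)=d|X||Y|\pm\eps|A||B|\qquad\text{for all }X\subseteq A,\ Y\subseteq B.
\]
For such a pair, the following are immediate from the definition.
\begin{enumerate}[(U1)]
\item $(B,A)$ is $(1-d,\eps)$-uniform.
\item $(A,B)$ is $(d',\eps+|d-d'|)$-uniform for every $d'$.
\item If $A'\subseteq A$, $B'\subseteq B$ and $|A'||B'|\ge c|A||B|$ with $c>0$, then $(A',B')$ is $(d,\eps/c)$-uniform.
\end{enumerate}

Our first lemma is the well-known density increment for finding one regular pair; see for example \cite{PRR}.

\begin{lem}\label{lem:pair}
For every $\eps\in(0,1]$ there is $c\in(0,1]$ with the following property. Any disjoint non-empty vertex sets $X,Y$ have subsets $A\subseteq X$ and $B\subseteq Y$, with $|A|\ge c|X|$ and $|B|\ge c|Y|$, such that $(A,B)$ is $(d,\eps)$-uniform for some $d\in[d(X,Y),1]$.
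\end{lem}

\begin{proof}
Start with $(A,B)=(X,Y)$. Put $d=d(A,B)$ and $g(A',B')=e(A',B')-d|A'||B'|$. If $(A,B)$ is not $(d,\eps)$-uniform, then $|g(A',B')|>\eps|A||B|$ for some $A'\subseteq A$ and $B'\subseteq B$. Since
\[
g(A',B')+g(A\setminus A',B)+g(A',B\setminus B')=g(A,B)=0,
\]
one of the three pairs on the left has $g>\frac\eps2|A||B|$. This pair has density greater than $d+\eps/2$, and it retains at least an $\eps/2$ fraction of each of $A$ and $B$. Replace $(A,B)$ by it and repeat. There are at most $2/\eps$ steps, so we may take $c=(\eps/2)^{2/\eps}$.
\end{proof}

Next we iterate this lemma, in the manner of the usual neighbourhood-chasing proof of Ramsey's theorem. The result is a tournament version of the statement underlying the existence of regular subsets in graphs; compare \cite[Lemma 5.2]{CF}.

\begin{lem}\label{lem:chain}
For every $h$ and $\eps\in(0,1]$ there is $c\in(0,1]$ with the following property. Every set $U$ of at least $1/c$ vertices contains disjoint sets $A_1,\dots,A_h$ of size at least $c|U|$ such that, for some $\beta\in[0,1]$, all pairs $(A_i,A_j)$ with $i<j$ are $(\beta,\eps)$-uniform.
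\end{lem}

\begin{proof}
We first let the density depend on $i$. We claim that for each $k$ there is $c_k\in(0,1]$ such that every $U$ with $|U|\ge1/c_k$ contains disjoint sets $A_1,\dots,A_k$ of size at least $c_k|U|$, with $(A_i,A_j)$ being $(\beta_i,\eps/2)$-uniform for all $i<j$, for some $\beta_1,\dots,\beta_k\in[0,1]$.

For $k=1$ take $c_1=1$. Given $c_k$, let $c'$ be the constant of Lemma \ref{lem:pair} for $c_k\eps/2$, and put $c_{k+1}=c_kc'/3$. If $|U|\ge1/c_{k+1}$, split $U$ into two parts of size at least $|U|/3$. Lemma \ref{lem:pair} gives a $(\beta_1,c_k\eps/2)$-uniform pair $(A_1,B)$ with $|A_1|,|B|\ge c'|U|/3\ge 1/c_k$. Find $A_2,\dots,A_{k+1}$ inside $B$ by induction. Each has size at least $c_k|B|\ge c_{k+1}|U|$, and each $(A_1,A_j)$ is $(\beta_1,\eps/2)$-uniform by (U3). This proves the claim.

Now take $k=h\lceil1/\eps\rceil$ and $c=c_k$. By the pigeonhole principle, some $h$ of the $\beta_i$ are within $\eps/2$ of a common $\beta\in[0,1]$. By (U2) the corresponding sets, kept in their order, are as required.
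\end{proof}

The last lemma combines the usual telescoping proof of the counting lemma with an inclusion--exclusion step that is also used in \cite{BLSS,CFS}.

\begin{lem}\label{lem:count}
Let $T$ be an $n$-vertex tournament satisfying $\mathcal P_2^*(H,\delta)$, and let $D$ be a weighted tournament on $[h]$. Suppose that $A_1,\dots,A_h\subseteq V(T)$ are disjoint sets of size at least $cn$ and that $(A_i,A_j)$ is $(d_{ij},\eps)$-uniform for all $i<j$. Then
\[
|P(D)-\rho|\le\binom h2\eps+(2/c)^h\delta .
\]
\end{lem}

\begin{proof}
Let $N$ be the number of embeddings of $H$ with one vertex in each $A_i$, and put $M=h!\prod_i|A_i|$. By inclusion--exclusion,
\[
N=\sum_{I\subseteq[h]}(-1)^{h-|I|}N_T^*\Big(H;\bigcup_{i\in I}A_i\Big)
\qquad\text{and}\qquad
M=\sum_{I\subseteq[h]}(-1)^{h-|I|}\Big(\sum_{i\in I}|A_i|\Big)^h,
\]
where the second sum counts all maps $V(H)\to\bigcup_iA_i$ whose image meets every $A_i$. Thus $N=\rho M\pm2^h\delta n^h$, and so $N/M=\rho\pm(2/c)^h\delta$.

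Now choose $x_i\in A_i$ uniformly and independently, and let $Z_{ij}$ be the indicator of $\overrightarrow{x_ix_j}\in E(T)$. Then
\[
N/M=\E_\sigma\,\E_{x}\prod_{\overrightarrow{uv}\in E(H)}Z_{\sigma(u)\sigma(v)}.
\]
Fix $\sigma$ and replace the factors $Z_{ij}$ by $d_{ij}$ one at a time. When replacing $Z_{ij}$, condition on all $x_l$ with $l\ne i,j$. No other factor involves both $x_i$ and $x_j$. The product of the other factors is therefore a constant in $[0,1]$ times the indicator of an event $\{x_i\in X,\ x_j\in Y\}$, with $X\subseteq A_i$ and $Y\subseteq A_j$. By uniformity, and (U1) if $i>j$, the replacement changes the expectation by at most
\[
\frac{\big|e(X,Y)-d_{ij}|X||Y|\big|}{|A_i||A_j|}\le\eps.
\]
Hence $N/M=P(D)\pm\binom h2\eps$, and the lemma follows.
\end{proof}

\subsection{The two conditions imply local forcing}

We will show that a tournament which is not quasirandom contains $2h$ large sets modelling all the weighted tournaments $D_a(\alpha,\beta,\gamma)$ at once, for some $\alpha$ bounded away from $1/2$. The two conditions say that one of these has the wrong density of $H$.

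\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:necessary} it remains to prove the `if' part. Let $H$ be \cliq{} and \bip, and fix $\theta\in(0,1/2)$. Consider the continuous function
\[
f(\alpha,\beta,\gamma)=\max_{0\le a\le h}|P_a(\alpha,\beta,\gamma)-\rho|\qquad\text{on}\qquad[\tfrac12+\theta,1]\times[0,1]^2 .
\]
It has no zero. Indeed, at a zero, the cases $a=h$ and $a=0$ of \eqref{eq:special} give $\beta=\gamma=1/2$, because $H$ is \cliq. The other cases then give $p_{H,a}(\alpha)=\rho$ for all $1\le a\le h-1$, which is impossible because $H$ is \bip. So $f$ has a minimum $\xi\in(0,1]$.

Put $\eps=\xi/h^2$. Let $\mu$ be the constant of Lemma \ref{lem:chain} for $h$ and $\eps$, and let $\nu$ be the constant of Lemma \ref{lem:pair} for $\mu^2\eps$. Set
\[
L=\lceil1/\theta\rceil,\qquad c=\frac{\mu\nu}{2L},\qquad\delta=\frac\xi2\Big(\frac c2\Big)^h .
\]
Suppose that a tournament $T$ on $n\ge1/c$ vertices satisfies $\mathcal P_2^*(H,\delta)$ but not $\mathcal P_1(\theta)$.

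Reversing an ordering exchanges forward and backward edges, so in some ordering the forward edges outnumber the backward edges by more than $2\theta n^2$. Cut this ordering into $L$ intervals whose sizes differ by at most one. Each has at least $n/(2L)$ vertices, and at most $n^2/(2L)\le\theta n^2/2$ edges lie inside intervals. Some interval $X$ and later interval $Y$ must satisfy $d(X,Y)\ge1/2+\theta$, since otherwise the excess of forward edges would be at most $\theta n^2/2+2\theta\binom n2<2\theta n^2$.

Lemma \ref{lem:pair} gives an $(\alpha,\mu^2\eps)$-uniform pair $(A,B)$ inside $(X,Y)$, with $\alpha\in[1/2+\theta,1]$ and $|A|,|B|\ge cn/\mu\ge 1/\mu$. Apply Lemma \ref{lem:chain} to $A$ and to $B$. We obtain $\beta,\gamma\in[0,1]$ and disjoint sets $A_1,\dots,A_h\subseteq A$ and $B_1,\dots,B_h\subseteq B$, all of size at least $cn$, such that
\begin{itemize}
\item $(A_i,A_j)$ is $(\beta,\eps)$-uniform and $(B_i,B_j)$ is $(\gamma,\eps)$-uniform for all $i<j$;
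\item $(A_i,B_j)$ is $(\alpha,\eps)$-uniform for all $i,j$, by (U3), as $|A_i||B_j|\ge\mu^2|A||B|$.
\end{itemize}
For each $0\le a\le h$, Lemma \ref{lem:count} now applies to the sets $A_1,\dots,A_a,B_1,\dots,B_{h-a}$ with $D=D_a(\alpha,\beta,\gamma)$. Hence
\[
f(\alpha,\beta,\gamma)\le\binom h2\eps+(2/c)^h\delta<\frac\xi2+\frac\xi2=\xi,
\]
contradicting the choice of $\xi$.
\end{proof}

\section{\texorpdfstring{\bip}{T bip-forcing} tournaments}\label{sec:bip}

If $H$ is not \bip, its out-degrees turn out to be encoded in the zeros of
\[
g_h(t)=\sum_{a=0}^h\binom ha\lambda^{a(h-a)}t^a
\]
for some $\lambda>1$. We need to know that these zeros are distinct. This is a finite analogue of the classical fact that the deformed exponential function has simple zeros (see \cite{WZ}), and we include a direct proof of the form we use.

\begin{lem}\label{lem:zeros}
Let $\lambda>1$ and $h\ge 2$. If $g_h(t)=\prod_{i=1}^h(t+y_i)$ with $0<y_1\le\dots\le y_h$, then $y_{i+1}\ge\lambda^2y_i$ for all $1\le i<h$.
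\end{lem}

\begin{proof}
Comparing coefficients gives $g_h'(t)=h\lambda^{h-1}g_{h-1}(t/\lambda)$. By Rolle's theorem, counting multiplicities, the zeros of $g_{h-1}$ are therefore $-z_1,\dots,-z_{h-1}$, where $y_i\le\lambda z_i\le y_{i+1}$. Both $g_h$ and $g_{h-1}$ have palindromic coefficients, so their multisets of zeros are invariant under $t\mapsto1/t$. Thus $y_iy_{h+1-i}=1$ and $z_iz_{h-i}=1$, and
\[
y_{i+1}\ge\lambda z_i=\frac{\lambda^2}{\lambda z_{h-i}}\ge\frac{\lambda^2}{y_{h+1-i}}=\lambda^2y_i.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bip}]
Let $h\ge3$, and suppose that $\alpha\in(1/2,1]$ satisfies $p_{H,a}(\alpha)=\rho$ for all $1\le a\le h-1$. With $x=2\alpha-1\in(0,1]$, these equations read
\begin{equation}\label{eq:bip}
\sum_{|A|=a}(1+x)^{e(A,\overline A)}(1-x)^{e(\overline A,A)}=\binom ha,
\end{equation}
and this is trivially true for $a=0$ and $a=h$ as well. If $x=1$ and $a=1$, the left side is $0$ or $2^{h-1}$, as at most one vertex has in-degree zero. Neither value equals $h$, so $x<1$.

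Put $\lambda=(1-x^2)^{-1/2}$ and $r=\big(\frac{1+x}{1-x}\big)^{1/2}$, so that $1+x=r/\lambda$ and $1-x=1/(r\lambda)$. For $v\in V(H)$ let $y_v=r^{d^+(v)-d^-(v)}$. Every $a$-set $A$ satisfies
\[
e(A,\overline A)+e(\overline A,A)=a(h-a)\qquad\text{and}\qquad e(A,\overline A)-e(\overline A,A)=\sum_{v\in A}\big(d^+(v)-d^-(v)\big).
\]
So \eqref{eq:bip} says that $\sum_{|A|=a}\prod_{v\in A}y_v=\binom ha\lambda^{a(h-a)}$ for every $a$. In other words, $\prod_v(t+y_v)=g_h(t)$.

By Lemma \ref{lem:zeros} the $y_v$ are distinct. Hence the out-degrees of $H$ are distinct, and so they are $0,1,\dots,h-1$. The case $a=1$ of \eqref{eq:bip} now gives
\[
h=\sum_{j=0}^{h-1}(1+x)^j(1-x)^{h-1-j}=\frac{(1+x)^h-(1-x)^h}{2x}\ge h+\binom h3x^2,
\]
which is a contradiction.
\end{proof}

\section{Finding \texorpdfstring{\cliq}{T cliq-forcing} tournaments}\label{sec:exist}

As in \cite{BLSS}, we orient edge-disjoint triangles cyclically at random, a model due to Adler, Alon and Ross \cite{AAR}. The analysis in \cite{BLSS} estimates second moments of polynomial coefficients. We change variable so that all the coefficients are non-negative, after which their first moments suffice.

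\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $m=\binom h2$. The sets of three distinct elements of $\mathbb Z_h$ with sum zero form edge-disjoint triangles. Every pair they leave uncovered has the form $\{x,-2x\}$ with $x\ne0$, so the number $\ell$ of such pairs is at most $h-1\le m/4$. Orient each triangle in one of its two cyclic ways and each uncovered pair in one of its two ways, uniformly and independently. The resulting tournament $H$ is always non-transitive, and the number of random choices is
\[
N=\frac{m-\ell}3+\ell\le\frac m2 .
\]

For an ordering $\sigma$ let $S_\sigma=|F_{\sigma,H}|-|B_{\sigma,H}|$. Write $\alpha\in(0,1)$ as $e^t/(2\cosh t)$ with $t\in\mathbb R$, and put $z=\cosh t-1$, so that $z>0$ unless $\alpha=1/2$. Reversing $\sigma$ negates $S_\sigma$, and therefore
\begin{equation}\label{eq:cosh}
\frac{p_H(\alpha)}\rho=\frac{\E_\sigma e^{tS_\sigma}}{(\cosh t)^m}=\frac{\E_\sigma\cosh(tS_\sigma)}{(1+z)^m}.
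\end{equation}
For an integer $s\ge0$, the binomial theorem and $\sinh^2t=2z+z^2$ give
\[
\cosh(st)=\sum_{0\le j\le s/2}\binom s{2j}(1+z)^{s-2j}(2z+z^2)^j .
\]
It follows that $\E_\sigma\cosh(tS_\sigma)=1+\sum_{k=1}^mb_kz^k$ for some coefficients $b_k=b_k(H)\ge0$.

In any ordering, a cyclic triangle contributes $1$ or $-1$ to $S_\sigma$, and reversing the triangle changes the sign. So for fixed $\sigma$ and random $H$, the quantity $S_\sigma$ is a sum of $N$ independent uniform signs, and $\E_H\cosh(tS_\sigma)=(1+z)^N$. Comparing coefficients gives $\E_Hb_k=\binom Nk$, whence
\[
\E_H\sum_{k=1}^m\frac{b_k}{\binom mk}=\sum_{k=1}^N\frac{\binom Nk}{\binom mk}\le\sum_{k=1}^N2^{-k}<1 .
\]
Some outcome $H$ thus has $b_k<\binom mk$ for all $1\le k\le m$. By \eqref{eq:cosh} it satisfies $p_H(\alpha)<\rho$ for all $\alpha\in(0,1)\setminus\{1/2\}$. Also $p_H(0)=p_H(1)=0$, as $H$ is non-transitive. So $H$ is \cliq, and it is locally forcing by Corollary \ref{cor:one}.
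\end{proof}

\section{Concluding remarks and open problems}

By Corollary \ref{cor:one}, $H$ is locally forcing exactly when $1/2$ is the only root of $p_H(x)=\rho$ in $[0,1]$. The question from \cite{BLSS} of whether this can be tested in time polynomial in $h$ is not addressed by our arguments.

We have not tried to improve the bounds in Theorem \ref{thm:main}. The induction in Lemma \ref{lem:chain} loses an exponential at each step, so the dependence of $\delta$ on $\theta$ is still of tower type. In view of the results for graphs in \cite{CFS,Yue}, it would be interesting to know whether $\delta$ can be taken polynomial in $\theta$ for every locally forcing $H$.

\end{document}
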